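\documentclass[reqno]{amsart}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\defin}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\symS}{\mathfrak{S}}
\newcommand{\Aset}{\mathcal{A}}
\newcommand{\Rset}{\mathcal{R}_{k,N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rowMap}{\mathtt{rowDiv}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
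\DeclareMathOperator{\Tr}{Tr}

\title{An elementary proof of the $\ee$-positivity of $\rowMap_k(\ee_\mu)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alexandersson and Dai that $\rowMap_k(\ee_\mu)$ is $\ee$-positive. We build this function from $1$ using a rotation and averages over Young subgroups, and transfer these operations to a space where their matrices are nonnegative. No Macdonald polynomials, roots of unity or limits are needed.

The same construction also yields their formula for the coefficients as sums over closed walks.

\medskip
\noindent\textbf{AMS Classification 2020:} 05E05; 05E10.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Write $\Lambda$ for the algebra of symmetric functions with rational coefficients, and $\mm_\alpha$ and $\ee_\alpha$ for the monomial and elementary symmetric functions. For $k\ge1$, the \defin{partition division map} $\rowMap_k$ is the linear operator on $\Lambda$ that sends $\mm_{k\beta}$ to $\mm_\beta$ and all other $\mm_\alpha$ to zero. Given $\mu\vdash kn$, expand
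\begin{equation}\label{eq:coefficients}
 \rowMap_k(\ee_\mu)=\sum_{\nu\vdash n}c^{(k)}_{\mu\nu}\,\ee_\nu .
\end{equation}
The two bases have the same $\ZZ$-span, so $c^{(k)}_{\mu\nu}\in\ZZ$. The inequality $c^{(k)}_{\mu\nu}\ge0$ was conjectured by Alexandersson and Dai in the first version of~\cite{AD26a} and proved by them in~\cite{AD26b}. We give a proof whose only prerequisites are the fundamental theorem on symmetric polynomials and the Coxeter presentation of the symmetric group.

The map $\rowMap_k$ goes back to Stanley, who showed that it preserves Schur positivity~\cite[Theorem~2.4]{Sta96}. Siegl~\cite[Conjecture~4.8]{Sie26} has proposed a strengthening of the $\ee$-positivity statement, which we do not address. As far as we know, the proof in~\cite{AD26b} is the only earlier one. It starts from the Pieri rule and the difference operator for Macdonald polynomials, and establishes regularity and factorization of these polynomials at a root of unity. After a diagonalization and a second specialization, $c^{(k)}_{\mu\nu}$ appears as a sum of positive weights over closed walks in a graph.

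Our proof has two steps. We first split $\ee_\mu$ according to the residues of the exponents modulo $k$. This shows that, in $N$ variables, $\rowMap_k(\ee_\mu)$ is obtained from $1$ by nonnegative linear combinations, averages over Young subgroups, and the rotation $f\mapsto y_1f(y_2,\ldots,y_N,y_1)$. We then map polynomials to functions on $\symS_N$, in such a way that a symmetric polynomial goes to the constant function with that value. On these functions, an average takes convex combinations of values, and the rotation permutes the values and multiplies them by positive multiples of the ratios $\ee_j/\ee_{j-1}$. A negative coefficient therefore never arises.

The tools in the second step are adapted from earlier work. The action of $\symS_N$ is Young's seminormal form, written with divided differences as for graded affine Hecke algebras~\cite{Lus89}. The rotation is the raising operator of Knop and Sahi~\cite{KS97}, and our construction is modeled on their recursion for nonsymmetric Jack polynomials at parameter $0$. Rational weights of the kind used here appear in Hikita's proof of the Stanley--Stembridge conjecture~\cite{Hik24}; see~\cite{Hik25,GMRWW25} for their relation to affine Hecke algebras and Macdonald polynomials. Closest in method is Vailaya's proof that proper circular arc graphs are $\ee$-positive~\cite{Vai26}. He also passes, by an intertwining map, to matrices with entries built from the ratios $\ee_j/\ee_{j-1}$. He uses the transposes of the operators~\eqref{eq:s}, and relations of the form~\eqref{eq:relations} for a different cyclic operator. His map is constructed by solving linear systems inductively, while ours is a substitution of commuting operators into a polynomial. None of these results is assumed below.

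Section~\ref{sec:prelim} fixes notation and carries out the first step. Section~\ref{sec:operators} carries out the second, and Section~\ref{sec:positivity} combines them to prove $\ee$-positivity in Theorem~\ref{thm:positive}. Section~\ref{sec:walks} is a supplement, not needed for positivity, in which we recover the closed-walk formula as Theorem~\ref{thm:walk}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Averages and the rotation}
Fix $k,N\ge1$. We use variables $x_1,\ldots,x_N$, and put $y_i=x_i^k$ and $R=\QQ[y_1,\ldots,y_N]$. From now on, $\ee_r$ without an argument means $\ee_r(y_1,\ldots,y_N)$. The group $\symS_N$ acts by $\sigma y_j=y_{\sigma(j)}$, and on exponent vectors so that $\sigma y^\beta=y^{\sigma\beta}$. Let $s_i$ be the transposition $(i,i+1)$, and let $\gamma$ be the cycle $1\mapsto2\mapsto\cdots\mapsto N\mapsto1$. The \defin{rotation} $\pi\colon R\to R$ is
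\[
 \pi f\coloneqq y_1\cdot\gamma f,
 \qquad\text{so that}\qquad
 \pi y^\beta=y^{(\beta_N+1,\beta_1,\ldots,\beta_{N-1})}.
\]

Divide $\{1,\ldots,N\}$ into intervals, called \defin{blocks}. The permutations preserving each block form a \defin{Young subgroup} $H$, which is generated by the $s_i$ that it contains. Its \defin{average} $\Av_H\coloneqq|H|^{-1}\sum_{\sigma\in H}\sigma$ acts on every representation of $\symS_N$ over $\QQ$. Since $\pi^r1=y_1\cdots y_r$, we have
\begin{equation}\label{eq:ebar}
 \Av_{\symS_N}\pi^r1=\bar\ee_r,
 \qquad\text{where }\bar\ee_r\coloneqq\ee_r\Big/\binom Nr\quad(0\le r\le N).
\end{equation}

\subsection{Residue components}
Let $g\in\QQ[x_1,\ldots,x_N]$ be symmetric. For $a\in\ZZ^N$ with all entries less than $k$, define the \defin{component}
\[
 g_a\coloneqq\sum_{\beta\in\ZZ^N}\bigl([x^{a+k\beta}]\,g\bigr)\,y^\beta ,
\]
where brackets denote coefficient extraction. Only $\beta\ge0$ can contribute, so $g_a\in R$. If $g$ is a symmetric function evaluated at $x$, then $g_0$ is its image under $\rowMap_k$, evaluated at $y$. The coefficients of $g$ are invariant under permuting exponents, and hence
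\begin{equation}\label{eq:components}
 g_{\sigma a}=\sigma g_a,\qquad
 g_{(a_N-k,\,a_1,\ldots,a_{N-1})}=\pi g_a .
\end{equation}

Let $\Aset$ be the set of integer vectors $a$ with $0\le a_1\le\cdots\le a_N<k$. The stabilizer $H$ of $a\in\Aset$ is a Young subgroup. Let $D_r(a)$ consist of the vectors $\delta\in\{0,1\}^N$ that have $r$ ones and are weakly decreasing on each block of $H$. For such $\delta$, the vector $a-\delta$ is weakly increasing with entries in $\{-1,\ldots,k-1\}$. If exactly its first $\ell=\ell(\delta)$ entries equal $-1$, put
\[
 a^\delta\coloneqq(a_{\ell+1}-\delta_{\ell+1},\ldots,a_N-\delta_N,\underbrace{k-1,\ldots,k-1}_{\ell})\in\Aset .
\]

\begin{lemma}\label{lem:recursion}
If $g$ is symmetric and $a\in\Aset$ has stabilizer $H$, then
\begin{equation}\label{eq:recursion}
 \bigl(\ee_r(x)\,g\bigr)_a=\sum_{\delta\in D_r(a)}|H\delta|\,\Av_H\pi^{\ell(\delta)}g_{a^\delta},
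\end{equation}
where $H\delta$ is the orbit of $\delta$.
\end{lemma}
\begin{proof}
The left side is the sum of $g_{a-\delta}$ over all $\delta\in\{0,1\}^N$ with $r$ ones. Each $H$-orbit of such vectors contains exactly one $\delta\in D_r(a)$. By the first identity in~\eqref{eq:components}, this orbit contributes $|H\delta|\Av_Hg_{a-\delta}$. The second identity, used $\ell(\delta)$ times, gives $g_{a-\delta}=\pi^{\ell(\delta)}g_{a^\delta}$.
\end{proof}

\section{Operators on functions of permutations}\label{sec:operators}
Let $K=\QQ(\ee_1,\ldots,\ee_N)$, and put $z_j\coloneqq\bar\ee_j/\bar\ee_{j-1}$ for $1\le j\le N$. Let $V$ be the $K$-vector space of functions $F\colon\symS_N\to K$, and let $\one\in V$ be the constant function $1$. We write permutations as words $w=(w_1,\ldots,w_N)$, so $ws_i$ is $w$ with the entries $w_i$ and $w_{i+1}$ exchanged.

\subsection{The seminormal action}
\begin{definition}
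The $K$-linear operators $s_1,\ldots,s_{N-1}$ and $\pi$ on $V$ are
\begin{align}
 (s_iF)(w)&\coloneqq F(w)+\Bigl(1-\frac1{w_{i+1}-w_i}\Bigr)\bigl(F(ws_i)-F(w)\bigr),\label{eq:s}\\
 (\pi F)(w)&\coloneqq z_{w_1}\,F(w_2,\ldots,w_N,w_1).\label{eq:pi}
\end{align}
\end{definition}

The next lemma is classical; we include the verification.

\begin{lemma}\label{lem:action}
The operators~\eqref{eq:s} define an action of $\symS_N$ on $V$ that fixes $\one$.
\end{lemma}
\begin{proof}
Clearly $s_i\one=\one$, and $s_is_j=s_js_i$ for $|i-j|>1$. Define $(t_jF)(w)=w_jF(w)$. By~\eqref{eq:s},
\[
 s_it_i=t_{i+1}s_i-1,\qquad s_it_{i+1}=t_is_i+1,\qquad s_it_j=t_js_i\quad(j\ne i,i+1).
\]
By interpolation, every element of $V$ is a polynomial in the $t_j$ applied to $\one$. Thus a linear operator $B$ is zero if $B\one=0$ and each $Bt_j$ has the form $t_{j'}B$. The displayed relations show that $s_i^2-1$ commutes with every $t_j$, so $s_i^2=1$. They then give, for both $U=s_is_{i+1}s_i$ and $U=s_{i+1}s_is_{i+1}$,
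\[
 Ut_i=t_{i+2}U-s_is_{i+1}-1,\qquad Ut_{i+2}=t_iU+s_{i+1}s_i+1 .
\]
The difference $B$ of these two products therefore satisfies $Bt_i=t_{i+2}B$ and $Bt_{i+2}=t_iB$. It commutes with $t_i+t_{i+1}+t_{i+2}$, hence with $t_{i+1}$, and also with all remaining $t_j$. So $B=0$, and the Coxeter relations hold.
\end{proof}

\subsection{Positivity of the averages}
The matrix of $s_i$ has negative entries, but that of $\Av_H$ does not. For a Young subgroup $H$ and $v\in\symS_N$, let
\[
 p_H(v)\coloneqq\prod_{\substack{i<j\\ i,j\text{ in the same block}}}\Bigl(1+\frac1{v_j-v_i}\Bigr).
\]
Each $v_j-v_i$ is a nonzero integer, so $p_H(v)\ge0$. Every coset $wH$ contains a word $v$ that increases on each block, and for this word $p_H(v)>0$.

\begin{lemma}\label{lem:average}
For every Young subgroup $H$ and every $F\in V$,
\begin{equation}\label{eq:average}
 (\Av_HF)(w)=\frac{\sum_{v\in wH}p_H(v)F(v)}{\sum_{v\in wH}p_H(v)} .
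\end{equation}
In particular, $\Av_{\symS_N}F=F(\id)\,\one$.
\end{lemma}
\begin{proof}
Fix $w$ and denote the right side by $\varphi(F)$. Let $s_i\in H$, $v\in wH$ and $d=v_{i+1}-v_i$. Then $p_H(v)=(1+1/d)Q$ and $p_H(vs_i)=(1-1/d)Q$ with the same factor $Q$. Hence
\[
 p_H(v)\,(s_iF-F)(v)=(1-1/d^2)\,Q\,\bigl(F(vs_i)-F(v)\bigr)
\]
changes sign when $v$ is replaced by $vs_i$. Summing over $v$ gives $\varphi(s_iF)=\varphi(F)$. Consequently $\varphi(G)=\varphi(F)$ for $G=\Av_HF$.

We also have $s_iG=G$. Evaluating this at whichever of $v$ and $vs_i$ has $d<0$ gives $G(v)=G(vs_i)$. So $G$ is constant on $wH$, and $\varphi(G)=G(w)$. This proves~\eqref{eq:average}.

If $v\ne\id$, then some value $m+1$ stands to the left of $m$ in $v$, and so $p_{\symS_N}(v)=0$. The last assertion follows.
\end{proof}

\subsection{The intertwining map}
Both $\symS_N$ and $\pi$ now act on $R$ and on $V$. We compare the two actions by the usual construction of the translations in the extended affine symmetric group.

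\begin{proposition}\label{prop:theta}
There is a $\QQ$-linear map $\Theta\colon R\to V$ that commutes with $\symS_N$ and with $\pi$, and satisfies $\Theta(1)=\one$ and $\Theta(hf)=h\,\Theta(f)$ for all $f\in R$ and all symmetric $h\in R$.
\end{proposition}
\begin{proof}
From~\eqref{eq:s} and~\eqref{eq:pi} we read off, for $N\ge2$,
\begin{equation}\label{eq:relations}
 \pi s_i=s_{i+1}\pi\quad(1\le i\le N-2),\qquad \pi^2s_{N-1}=s_1\pi^2 .
\end{equation}
The last relation holds because the factor $z_{w_1}z_{w_2}$ in $\pi^2$ is symmetric in $w_1,w_2$. The cycle $\gamma$ satisfies the same relations in $\symS_N$, and it acts on $V$ by Lemma~\ref{lem:action}. Therefore $Y_1\coloneqq\pi\gamma^{-1}$ commutes with $s_2,\ldots,s_{N-1}$, and we may define $Y_j\coloneqq\sigma Y_1\sigma^{-1}$ using any $\sigma$ with $\sigma(1)=j$. Then $\sigma Y_j\sigma^{-1}=Y_{\sigma(j)}$ for all $\sigma$ and $j$. By~\eqref{eq:relations}, the operator $Y_1Y_2=\pi^2\gamma^{-2}$ commutes with $s_1$, which says that $Y_1Y_2=Y_2Y_1$. Conjugation shows that all the $Y_j$ commute.

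Set $\Theta(f)\coloneqq f(Y_1,\ldots,Y_N)\one$. This map commutes with $\symS_N$, since $\one$ is fixed. Also $\Theta(\pi f)=Y_1\gamma\,\Theta(f)=\pi\,\Theta(f)$. As $(\pi^r\one)(w)=z_{w_1}\cdots z_{w_r}$, equation~\eqref{eq:ebar} and Lemma~\ref{lem:average} give
\[
 \Theta(\bar\ee_r)=\Av_{\symS_N}\pi^r\one=z_1\cdots z_r\,\one=\bar\ee_r\,\one .
\]
The $Y_j$ are $K$-linear, so $\Theta(\bar\ee_rf)=f(Y)\,\Theta(\bar\ee_r)=\bar\ee_r\,\Theta(f)$. This suffices, because the $\bar\ee_r$ generate the symmetric polynomials.
\end{proof}

\section{The \texorpdfstring{$\ee$}{e}-positivity}\label{sec:positivity}

\begin{theorem}\label{thm:positive}
Let $k\ge1$, $n\ge0$ and $\mu\vdash kn$. Then $c^{(k)}_{\mu\nu}$ is a nonnegative integer for all $\nu\vdash n$. Thus $\rowMap_k$ preserves $\ee$-positivity.
\end{theorem}
\begin{proof}
Take $N\ge\max(n,1)$. Let $K_+\subset K$ be the set of Laurent polynomials in $\ee_1,\ldots,\ee_N$ with nonnegative coefficients, and let
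\[
 \mathcal C\coloneqq\{f\in R:\text{all values of }\Theta(f)\text{ lie in }K_+\}.
\]
This set contains $0$ and $1$ and is closed under nonnegative rational linear combinations. Since $\Theta$ commutes with $\pi$ and $z_j\in K_+$, it is stable under $\pi$. Since $\Theta$ commutes with $\symS_N$, Lemma~\ref{lem:average} shows that it is stable under every $\Av_H$.

For $a\in\Aset$, the component $1_a$ is $0$ or $1$. By Lemma~\ref{lem:recursion} and induction on the number of factors, $g_a\in\mathcal C$ for every product $g$ of polynomials $\ee_r(x)$ and every $a\in\Aset$. In particular, $\mathcal C$ contains
\[
 h=\bigl(\ee_\mu(x)\bigr)_0=\sum_{\nu\vdash n}c^{(k)}_{\mu\nu}\,\ee_\nu .
\]
As $h$ is symmetric, $\Theta(h)=h\one$, and hence $h\in K_+$. Because $N\ge n$, the $\ee_\nu$ are distinct monomials in the algebraically independent elements $\ee_1,\ldots,\ee_N$. The integers $c^{(k)}_{\mu\nu}$ are therefore nonnegative.
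\end{proof}

\begin{example}
Let $k=N=2$, so $z_1=\ee_1/2$ and $z_2=2\ee_2/\ee_1$. Writing $g'=\ee_1(x)g$, Lemma~\ref{lem:recursion} reads
\[
 g'_{00}=2\Av_{\symS_2}\pi g_{01},\qquad
 g'_{01}=g_{00}+\pi g_{11},\qquad
 g'_{11}=2\Av_{\symS_2}g_{01}.
\]
Record $F\in V$ as the pair $\bigl(F(1,2),F(2,1)\bigr)$. Then $\pi(u,v)=(z_1v,z_2u)$ and $\Av_{\symS_2}(u,v)=(u,u)$. For $g=\ee_1(x)^2$ we get $\Theta(g_{00})=(\ee_1,\ee_1)$ and $\Theta(g_{11})=(2,2)$. For $g=\ee_1(x)^3$ we get $\Theta(g_{01})=(2\ee_1,\ \ee_1+4\ee_2/\ee_1)$. One more step gives
\[
 \rowMap_2(\ee_1^4)=2z_1\Bigl(\ee_1+\frac{4\ee_2}{\ee_1}\Bigr)=\ee_{11}+4\ee_2 .
\]
\end{example}

\section{The coefficient formula}\label{sec:walks}
By keeping track of the weights in the induction above, we now derive the formula of~\cite{AD26b} for $c^{(k)}_{\mu\nu}$.

\subsection{Transition matrices}
Let $\mathcal B=(\ZZ/k\ZZ)^N$, with residues represented by $0,\ldots,k-1$. Given $b\in\mathcal B$, choose $w\in\symS_N$ such that $a=(b_{w_1},\ldots,b_{w_N})$ lies in $\Aset$. For a symmetric polynomial $g$ in $x$, put
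\[
 \Psi(g)(b)\coloneqq\Theta(g_a)(w).
\]
The possible $w$ form a coset of the stabilizer $H$ of $a$. Since $g_a=\Av_Hg_a$, Lemma~\ref{lem:average} shows that the choice does not matter. Thus $\Psi(g)\in K^{\mathcal B}$. Writing $1_J$ for the indicator vector of $J\subseteq\{1,\ldots,N\}$, define operators $T_r$ on $K^{\mathcal B}$ by
\begin{equation}\label{eq:T}
 (T_rG)(b)\coloneqq\sum_{|J|=r}G(b-1_J)\prod_{\substack{j\in J\\ b_j=0}}z_j
 \prod_{\substack{j\in J,\ i\notin J\\ b_i=b_j}}\Bigl(1+\frac1{i-j}\Bigr).
\end{equation}

\begin{lemma}\label{lem:transition}
We have $\Psi(\ee_r(x)g)=T_r\Psi(g)$.
\end{lemma}
\begin{proof}
The denominator in~\eqref{eq:average} equals $|H|$. Indeed, it factors over the blocks, and
\[
 \sum_{\sigma\in\symS_m}\operatorname{sgn}(\sigma)\prod_{i<j}(u_{\sigma(j)}-u_{\sigma(i)}+1)=m!\prod_{i<j}(u_j-u_i),
\]
because the difference of the two sides is alternating of degree less than $\binom m2$; compare~\cite[Chapter~III, \S1]{Mac95}.

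Let $b,w,a,H$ be as above. For $\delta\in D_r(a)$, its stabilizer $H_\delta$ in $H$ is again a Young subgroup. Applying $\Theta$ to~\eqref{eq:recursion} and evaluating at $w$, we obtain, with $\ell=\ell(\delta)$,
\[
 \Psi(\ee_r(x)g)(b)=\sum_{\delta\in D_r(a)}\ \sum_{v\in wH}\frac{p_H(v)}{|H_\delta|}\,
 z_{v_1}\cdots z_{v_\ell}\,\Theta(g_{a^\delta})(v_{\ell+1},\ldots,v_N,v_1,\ldots,v_\ell).
\]
The pairs $(\delta,vH_\delta)$ correspond bijectively to the $r$-sets $J=\{v_i:\delta_i=1\}$. Reading $b-1_J$ in the order $v_{\ell+1},\ldots,v_N,v_1,\ldots,v_\ell$ gives $a^\delta$, so the last factor is $\Psi(g)(b-1_J)$. The monomial $z_{v_1}\cdots z_{v_\ell}$ is the first product in~\eqref{eq:T}, and $p_H(v)$ is $p_{H_\delta}(v)$ times the second. Finally, $p_{H_\delta}$ sums to $|H_\delta|$ over $vH_\delta$.
\end{proof}

\begin{proposition}\label{prop:trace}
For $\mu=(\mu_1,\ldots,\mu_q)$, we have $\tr(T_{\mu_q}\cdots T_{\mu_1})=k^N\bigl(\ee_\mu(x)\bigr)_0$.
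\end{proposition}
\begin{proof}
The monomials $x^a$ with $0\le a_i<k$ form a basis of $\QQ(x)$ over $\QQ(y)$. Hence $L=\QQ(x)^{\symS_N}$ has degree $k^N$ over $K=\QQ(y)^{\symS_N}$, and $L=K[\ee_1(x),\ldots,\ee_N(x)]$. By Proposition~\ref{prop:theta}, the map $\Psi$ is linear over the symmetric polynomials in $y$, so it extends to a $K$-linear map $L\to K^{\mathcal B}$. By Lemma~\ref{lem:transition}, its kernel is an ideal of the field $L$. Since $\Psi(1)\ne0$ and the dimensions agree, $\Psi$ is an isomorphism.

The required trace is therefore $\Tr_{L/K}(g)$ for $g=\ee_\mu(x)$. In the basis $x^a$, every diagonal entry of multiplication by $g$ on $\QQ(x)$ is $g_0$. Thus
\[
 N!\,\Tr_{L/K}(g)=\Tr_{\QQ(x)/K}(g)=\Tr_{\QQ(y)/K}(k^Ng_0)=N!\,k^Ng_0 .\qedhere
\]
\end{proof}

\subsection{Closed walks}
We recall the graph of~\cite{AD26b}. Its vertex set $\Rset$ consists of the partitions $\lambda$ with at most $N$ parts and $\lambda_i-\lambda_{i+1}<k$ for all $i$. An \defin{edge} of size $r$ leaving $\lambda$ is a vector $\delta\in\{0,1\}^N$ with $r$ ones for which $\lambda+\delta$ is a partition. Dividing consecutive differences by $k$ with remainder gives $\lambda+\delta=\tau+k\xi$, with $\tau\in\Rset$ and $\xi$ a partition. The edge leads to $\tau$, its \defin{label} is the conjugate partition $\xi'$, and its \defin{weight} is
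\begin{equation}\label{eq:weight}
 \prod_{\substack{i<j\\ \delta_i=0,\ \delta_j=1}}
 \Bigl(1-\frac{\chi(b_j+1=b_i)}{j-i}\Bigr)\Bigl(1+\frac{\chi(b_j=b_i)}{j-i}\Bigr),
 \qquad b_i\coloneqq\lambda_i-i\in\ZZ/k\ZZ .
\end{equation}
Here $\chi$ is $1$ on true statements and $0$ on false ones. Let $\mathcal W_{k,N}(\mu,\nu)$ be the set of closed walks, with marked starting vertex, whose edges have sizes $\mu_1,\mu_2,\ldots$ in this order and whose labels together have exactly the parts of $\nu$. The weight $\wt(W)$ of a walk is the product of its edge weights.

\begin{theorem}\label{thm:walk}
For $k\ge2$, $N\ge n\ge1$, $\mu\vdash kn$ and $\nu\vdash n$, we have
\[
 c^{(k)}_{\mu\nu}=k^{-N}\sum_{W\in\mathcal W_{k,N}(\mu,\nu)}\wt(W).
\]
\end{theorem}
\begin{proof}
The map $\lambda\mapsto b$ in~\eqref{eq:weight} is a bijection $\Rset\to\mathcal B$, under which an edge $\delta=1_J$ goes from $b$ to $b+1_J$. If $\lambda+1_J$ is not a partition, then $\lambda_i=\lambda_{i+1}$, $i\notin J$ and $i+1\in J$ for some $i$. In that case entries $i$ and $i+1$ of $b+1_J$ agree, and the corresponding term of $T_r$ vanishes. So the trace in Proposition~\ref{prop:trace} expands as a sum over closed walks in the graph. It suffices to show that a closed walk $W$ with combined label $\nu$ contributes $\wt(W)\ee_\nu$.

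The vectors $\delta$ along $W$ add up to $k\sum\xi=k\nu'$. Thus coordinate $j$ arrives at the residue $0$ exactly $\nu'_j$ times, and the factors $z_j$ in~\eqref{eq:T} multiply to
\begin{equation}\label{eq:zfactor}
 \prod_jz_j^{\nu'_j}=\ee_\nu\Big/\prod_t\binom N{\nu_t}.
\end{equation}

Now fix $i<j$ and put $m=j-i$. Lift $b_j-b_i$ to an integer that changes by $\delta_j-\delta_i$ at each step. Suppose that it rises to a multiple of $k$ in $\alpha$ steps, rises from a multiple of $k$ in $u$ steps, and falls to a multiple of $k$ in $d$ steps. The pair $\{i,j\}$ contributes
\[
 (1-1/m)^\alpha(1+1/m)^u\ \text{ in~\eqref{eq:weight}},
 \qquad
 (1-1/m)^\alpha(1+1/m)^d\ \text{ in~\eqref{eq:T}}.
\]
The numbers $u$ and $d$ count the upward and downward crossings of $k\ZZ+\frac12$. Hence $d-u=\nu'_i-\nu'_j$, which is the number of parts $r$ of $\nu$ with $i\le r<j$. The numerical factors from~\eqref{eq:T} therefore multiply to $\wt(W)$ times one factor
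\[
 \prod_{1\le i\le r<j\le N}\frac{j-i+1}{j-i}=\prod_{i=1}^r\frac{N+1-i}{r+1-i}=\binom Nr
\]
for each part $r$ of $\nu$. These cancel the denominator in~\eqref{eq:zfactor}, leaving $\wt(W)\ee_\nu$.
\end{proof}

\end{document}
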